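\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A Short Route from Long Range Voter Models to Dynamical Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Drogin's theorem that the stationary long-range voter model on $\Z$ rescales to dynamical fractional Brownian motion. Following Bierm\'e, Durieu and Wang, we write the field as a moving average of martingale differences. Gaussianity then needs only the qualitative fact that two distant ancestral lines are unlikely to merge. No heat kernel bound or estimate on component sizes is used. The same representation gives locally uniform convergence in space and time, which answers a question of Drogin.
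\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary and Background}
Place an opinion, $+1$ or $-1$, at every point of $\Z^d$, and fix a probability measure $\mu$ on $\Z^d$. In each round, all sites independently draw a displacement from $\mu$ and copy the opinion found there. This is the discrete-time form of the \textit{voter model} of Holley and Liggett \cite{HL}. If two independent walks with step law $\mu$ can avoid each other forever, then both opinions survive, and there is an equilibrium $\nu_p$ for each density $p$. For short-range models in $d\geq 3$, Bramson and Griffeath \cite{BG} and Z\"ahle \cite{Z} proved that these equilibria have Gaussian scaling limits. Presutti and Spohn \cite{PS} showed that the time-dependent fluctuations form an Ornstein--Uhlenbeck process.

On $\Z$, coexistence occurs when $\mu$ is symmetric with tails of index $\alpha\in(0,1)$. Hammond and Sheffield \cite{HS} suggested this model as a dynamical version of their power law P\'olya urn. Drogin \cite{D} proved that its spatial partial sums, followed through time, converge to a Gaussian field $W_\alpha$ whose time slices are fractional Brownian motions.

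The proof in \cite{D}, which is the only one we know of, conditions on the genealogy and applies Lindeberg's method to the opinions of the different families. This requires control of the family sizes. It is obtained from a heat kernel bound, an occupation time bound, coalescence estimates for three and four ancestral lines, and a covariance inequality modelled on one of Igelbrink and Wakolbinger \cite{IW}, who treated the urn by Stein's method.

In this paper we reveal the field forward in time, and all of these estimates become unnecessary. Martingale methods are classical for fluctuation fields \cite{HoSt}, and they were used for the urn in \cite{HS}. The closest earlier work is that of Bierm\'e, Durieu and Wang \cite{BDW} on the urn in $\Z^d$. They represent the field as a moving average of martingale differences, apply a martingale central limit theorem, and compute covariances by Fourier analysis. We take this scheme from them. Their invariance principle concerns steps in $\{1,2,\dots\}^d$ that are heavy-tailed in every coordinate, so it does not cover the voter model, and we do not use it.

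Our contribution is to show that for the voter model the scheme needs very little. The coefficients of the moving average are small simply because a walk visits each time slice once. The two remaining steps, proving the representation and controlling the conditional variance, follow from one soft law of large numbers.

\subsection{Statement of Results}

\begin{definition}
For $\alpha\in(0,1)$, let $\Gamma_\alpha$ be the set of symmetric probability measures $\mu$ on $\Z$ whose support has greatest common divisor $1$ and which satisfy
\[
\mu(\{j:|j|\geq n\})=L(n)n^{-\alpha},\qquad n\geq 1,
\]
for a slowly varying function $L$.
\end{definition}

Fix $p,\alpha\in(0,1)$ and $\mu\in\Gamma_\alpha$, and let $\mu_t$ be the $t$-fold convolution of $\mu$. Put
\[
b_n:=\frac{n^\alpha}{L(n)},\qquad c_\alpha:=\Gamma(1-\alpha)\cos\frac{\pi\alpha}{2},\qquad G:=\sum_{t\geq0}\sum_{j\in\Z}\mu_t(j)^2,
\]
\[
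R(x,t):=\int_0^\infty\frac{1-\cos(xu)}{u^{2+\alpha}}\,e^{-c_\alpha|t|u^\alpha}\,du,\qquad
\sigma_n^2:=\frac{4p(1-p)R(1,0)}{\pi c_\alpha G}\,nb_n .
\]
Lemma \ref{lem:P} shows that $G$ is finite. The equilibrium $\nu_p$ is the weak limit of the voter model started from independent opinions, each equal to $+1$ with probability $p$. Its scaling limit is fractional Gaussian noise, as in \cite[Theorem 1.2]{D}.

\begin{theorem}\label{thm:noise}
Let $\eta$ have law $\nu_p$. The random tempered distributions
\[
F_n(\phi):=\frac{1}{\sigma_n\sqrt{\alpha(1+\alpha)/2}}\sum_{j\in\Z}\phi(j/n)\big(\eta(j)-(2p-1)\big)
\]
converge in law to the centered Gaussian field with variance $\iint\phi(x)\phi(y)|x-y|^{\alpha-1}\,dx\,dy$.
\end{theorem}

This will be deduced from the space-time limit, which we now describe. Let $J=(J_z)_{z\in\Z^2}$ be i.i.d.\ with law $\mu$. The graph $\mathcal G_\mu$ has an edge from each $z=(x,t)$ to its parent $(x-J_z,t-1)$. Following parents from $z$ gives the \textit{ancestral line} of $z$. We write $z\sim z'$ if the two lines merge, or equivalently if $z$ and $z'$ are in the same component. Given $J$, label the components independently, with $+1$ with probability $p$ and $-1$ otherwise. Let $X(z)$ be the label of the component of $z$. The law of $(J,X)$ is invariant under translations of $\Z^2$.

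Define $S$ by $S(0,t)=0$ and $S(k,t)-S(k-1,t)=X(k,t)$ for all $k,t\in\Z$, and set
\[
S_n(x,t):=\frac{1}{\sigma_n}\Big(S(\lfloor xn\rfloor,\lfloor tb_n\rfloor)-(2p-1)\lfloor xn\rfloor\Big),\qquad (x,t)\in\R^2 .
\]
The main theorem is \cite[Theorem 1.3]{D}.

\begin{theorem}\label{thm:main}
As $n\to\infty$, the finite-dimensional distributions of $S_n$ converge to those of the centered Gaussian field $W_\alpha$ with covariance
\begin{equation}\label{eq:W}
\Cov\big(W_\alpha(x,t),W_\alpha(y,s)\big)=\frac{R(x,t-s)+R(y,t-s)-R(x-y,t-s)}{2R(1,0)} .
\end{equation}
\end{theorem}

Since $R(x,0)=|x|^{1+\alpha}R(1,0)$, each $W_\alpha(\cdot,t)$ is a fractional Brownian motion with Hurst index $(1+\alpha)/2$. Uniform convergence on a single time slice is \cite[Theorem 1.6]{D}, and \cite[Remark 1.8]{D} asks whether it holds in both variables. It does.

\begin{theorem}\label{thm:uniform}
The fields $S_n$ and a continuous version of $W_\alpha$ can be coupled so that, almost surely, $S_n\to W_\alpha$ uniformly on compact subsets of $\R^2$.
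\end{theorem}

\subsection{Discussion of the Normalization}
In the notation of \cite{D}, $R(x,t)=|x|^{1+\alpha}V(|t|,x)$ and $G=\|Q\|_{L^2}^2$, so $W_\alpha$ is the field defined there. We have corrected two constants.

First, our $L$ describes the two-sided tail, since this is the convention under which \eqref{eq:pitman} below holds with the constant $c_\alpha$. Definition 1.1 of \cite{D} uses the one-sided tail. The class of measures is the same, and with that convention one replaces $c_\alpha$ by $2c_\alpha$ throughout.

Second, our $\sigma_n^2$ has an extra factor $2R(1,0)$. This factor is already present in the variance given by \cite[Lemma 3.1]{D}, and it is needed to make $\Var W_\alpha(1,0)=1$.

Our indexing of $S(k,t)$ for $k\leq0$ also differs from that of \cite{D}. This changes $S_n$ by $O(1/\sigma_n)$ and has no effect on the limit.

\subsection{A Brief Proof Sketch}
The voter rule is linear on average:
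\[
X(x,t)=\sum_j\mu(j)X(x-j,t-1)+\xi(x,t),
\]
where the $\xi(z)$ are bounded martingale differences, with conditional variances $v(z)$. Iterating this equation writes any linear combination of values of $S_n$ as $\sum_u h_n(u)\xi(u)$. The coefficients $h_n$ are deterministic, and $\|h_n\|_\infty\leq C/\sigma_n$. Such a sum is nearly Gaussian once $\sum_u h_n(u)^2v(u)$ is nearly constant. This last quantity is a weighted average of a stationary field with small weights. Its concentration therefore follows from mixing, and no rate is required.

Section \ref{sec:lln} proves the law of large numbers. Section \ref{sec:var} gives the moving average and the limiting covariance, and Section \ref{sec:clt} completes the proof of Theorem \ref{thm:main}. Theorems \ref{thm:uniform} and \ref{thm:noise} are derived from it in Sections \ref{sec:unif} and \ref{sec:voter}.

\subsection{Notation}
We write $Y:=X-(2p-1)$ for the centered field and $P(\theta):=\sum_j\mu(j)e^{ij\theta}$ for the characteristic function of $\mu$, which is real and even. Let $q(j,t):=\mu_t(j)$ for $t\geq0$ and $q(j,t):=0$ for $t<0$. Thus $q(z-u)$ is the probability that the ancestral line of $z$ visits $u$, and $G=\|q\|_2^2$. Norms $\|\cdot\|_r$ of deterministic functions on a lattice are $\ell^r$ norms. Constants $C$ may change from line to line. They may depend on $p$, $\mu$ and the points or compact sets under discussion, but not on $n$.

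\section{A Law of Large Numbers on $\mathcal G_\mu$}\label{sec:lln}

We quote two textbook facts about regular variation. The first is Pitman's theorem (see \cite[Theorem 8.1.10]{BGT}), which for $\mu\in\Gamma_\alpha$ states that
\begin{equation}\label{eq:pitman}
1-P(\theta)=(1+o(1))\,c_\alpha|\theta|^\alpha L(1/|\theta|)\qquad\text{as }\theta\to0 .
\end{equation}
The second is Potter's bound \cite[Theorem 1.5.6]{BGT}. If $f$ is regularly varying of index $\alpha$ and $\eps>0$, then $f(y)/f(x)\leq2\max\{(y/x)^{\alpha+\eps},(y/x)^{\alpha-\eps}\}$ for all large $x$ and $y$.

\begin{lemma}\label{lem:P}
There are $\delta,\beta\in(0,1)$ such that $P\geq0$ on $[-\delta,\delta]$ and
\begin{equation}\label{eq:dom}
\frac{1}{b_n\big(1-P(u/n)^2\big)}\leq C\big(1+|u|^{-\beta}\big)\qquad\text{for }n\geq1/\delta,\quad 0<|u|\leq\delta n .
\end{equation}
Moreover, $G=\frac1{2\pi}\int_{-\pi}^{\pi}(1-P(\theta)^2)^{-1}\,d\theta<\infty$.
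\end{lemma}

\begin{proof}
By \eqref{eq:pitman}, $f(x):=(1-P(1/x)^2)^{-1}$ is regularly varying of index $\alpha$, and $f(n)/b_n\to1/(2c_\alpha)$. Potter's bound for $f(n/|u|)/f(n)$, with $\eps<\min(\alpha,1-\alpha)$, gives \eqref{eq:dom} with $\beta=\alpha+\eps$. Fixing $n$ shows that $(1-P^2)^{-1}$ is integrable near $0$.

If $P(\theta)^2=1$, then $j\theta\in\pi\Z$ for all $j$ in the support of $\mu$, so $\theta\in\pi\Z$. If $P(\pi)^2=1$, then $P^2$ has period $\pi$, and the singularity at $\pi$ is the same as the one at $0$. Hence the integral is finite. It equals $G$ by Parseval's identity and the geometric series.
\end{proof}

The next lemma combines the classical mixing property of the voter equilibrium \cite[Chapter V]{L} with the averaging argument of Blum and Hanson \cite{BH}. We give the full proof.

\begin{lemma}\label{lem:lln}
Let $U(z):=f(X(z+\cdot))$, where $f$ is bounded and measurable. Suppose that $a_n:\Z^2\to[0,\infty)$ satisfy $\sup_n\|a_n\|_1<\infty$ and $\|a_n\|_\infty\to0$. Then
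\[
\sum_z a_n(z)\big(U(z)-\E U(0)\big)\to0\qquad\text{in }L^2 .
\]
\end{lemma}

\begin{proof}
Two ancestral lines move as independent walks until they meet. A union bound over the meeting point gives
\begin{equation}\label{eq:pair}
\P(z\sim z')\leq\sum_u q(z-u)q(z'-u)\longrightarrow0\qquad\text{as }|z-z'|\to\infty,
\end{equation}
where the limit holds because $q\in\ell^2(\Z^2)$.

By stationarity, changing $f(X)$ by $\eps$ in $L^2$ changes the sum in the lemma by at most $\eps\|a_n\|_1$ in $L^2$. So we may assume that $f$ depends only on the coordinates in a finite set $A$. Write
\[
r(z):=\Cov(U(0),U(z))=\E\big[\Cov(U(0),U(z)\mid J)\big]+\Cov\big(\E[U(0)\mid J],\,\E[U(z)\mid J]\big).
\]
Given $J$, the variables $U(0)$ and $U(z)$ are independent unless some component meets both $A$ and $A+z$. By \eqref{eq:pair}, the first term tends to $0$ as $|z|\to\infty$. In the second term, $\E[U(z)\mid J]=F(J_{z+\cdot})$ for a single bounded function $F$ of the i.i.d.\ field $J$. This term also tends to $0$, as one sees by approximating $F$ in $L^2$ by a function of finitely many coordinates.

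Thus for each $\eps>0$ we have $|r|\leq\eps$ outside a finite set $D$, and
\[
\Var\Big(\sum_z a_n(z)U(z)\Big)=\sum_{z,z'}a_n(z)a_n(z')r(z'-z)\leq\eps\|a_n\|_1^2+|D|\,r(0)\,\|a_n\|_\infty\|a_n\|_1 .
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Asymptotics for the Covariance}\label{sec:var}

\subsection{The Moving Average}
Order $\Z^2$ by time and then by position: $(y,s)\prec(x,t)$ if $s<t$, or if $s=t$ and $y<x$. Let $\F_z:=\sigma(X(u):u\prec z)$.

The ancestral line of a point $u\prec z$ stays in $\{u:u\prec z\}$. So the restriction of $\sim$ to this set is a function of $(J_u)_{u\prec z}$. This restriction determines the conditional law of $(X(u))_{u\prec z}$ given $J$. It follows that $J_z$ is independent of $\F_z$.

For $z=(x,t)$ we have $X(z)=X(x-J_z,t-1)$, and therefore
\[
m(z):=\E[X(z)\mid\F_z]=\sum_j\mu(j)X(x-j,t-1).
\]
Set $\xi(z):=X(z)-m(z)$ and $v(z):=1-m(z)^2$. Then
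\begin{equation}\label{eq:xi}
|\xi(z)|\leq2,\qquad\E[\xi(z)\mid\F_z]=0,\qquad\E[\xi(z)^2\mid\F_z]=v(z)\in[0,1].
\end{equation}
For $u\prec z$, both $\xi(u)$ and $v(u)$ are $\F_z$-measurable. In particular, the $\xi(z)$ are orthogonal, with common variance $\kappa:=\E v(0)$.

For a finitely supported $w:\Z^2\to\R$, let
\[
Z(w):=\sum_z w(z)Y(z),\qquad h(u):=\sum_z w(z)q(z-u).
\]

\begin{lemma}\label{lem:ma}
We have $\kappa=4p(1-p)/G$ and
\[
Z(w)=\sum_u h(u)\xi(u)\ \text{ in }L^2,\qquad\Var Z(w)=\kappa\|h\|_2^2,\qquad\|h\|_\infty\leq\sum_t\max_x|w(x,t)| .
\]
\end{lemma}

\begin{proof}
Iterating $Y(x,t)=\xi(x,t)+\sum_j\mu(j)Y(x-j,t-1)$ gives
\[
Y(x,t)=\sum_{s=0}^{T-1}\sum_j\mu_s(j)\xi(x-j,t-s)+\sum_j\mu_T(j)Y(x-j,t-T).
\]
The weights in the last sum add up to $1$. They are at most $\|\mu_T\|_2$, which tends to $0$ since $G<\infty$. By Lemma \ref{lem:lln} this sum tends to $0$ in $L^2$, so
\begin{equation}\label{eq:ma}
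Y(z)=\sum_u q(z-u)\xi(u).
\end{equation}
Taking variances gives $4p(1-p)=\kappa G$. The two identities for $Z(w)$ follow by linearity and orthogonality. The bound on $h$ holds because the sum of $q$ over any time slice is at most $1$.
\end{proof}

\subsection{The Limiting Covariance}
By \eqref{eq:ma}, the symmetry of $\mu$ and Fourier inversion,
\[
\Cov\big(X(j,t),X(j',s)\big)=\kappa\sum_{r\geq0}\mu_{2r+|t-s|}(j-j')=\frac{\kappa}{2\pi}\int_{-\pi}^{\pi}e^{i(j-j')\theta}\,\frac{P(\theta)^{|t-s|}}{1-P(\theta)^2}\,d\theta .
\]
Let $D_k(\theta):=(e^{ik\theta}-1)/(e^{i\theta}-1)$, and note that $|D_k(\theta)|\leq\min(|k|,\pi/|\theta|)$ on $[-\pi,\pi]$. Summing over $j$ and $j'$, we obtain for all $k,l,t,s\in\Z$
\begin{equation}\label{eq:spec}
\Cov\big(S(k,t),S(l,s)\big)=\frac{\kappa}{2\pi}\int_{-\pi}^{\pi}D_k(\theta)\overline{D_l(\theta)}\,\frac{P(\theta)^{|t-s|}}{1-P(\theta)^2}\,d\theta .
\end{equation}
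As in \cite{BDW,D}, the limit is now found by dominated convergence.

\begin{lemma}\label{lem:cov}
For all $x,y,t,s\in\R$, the covariance $\Cov(S_n(x,t),S_n(y,s))$ converges to \eqref{eq:W}.
\end{lemma}

\begin{proof}
Put $k=\lfloor xn\rfloor$, $l=\lfloor yn\rfloor$ and $\tau=|\lfloor tb_n\rfloor-\lfloor sb_n\rfloor|$. By Lemma \ref{lem:P}, the range $|\theta|>\delta$ contributes $O(1)$ to \eqref{eq:spec}. Substituting $\theta=u/n$ in the rest gives
\[
\frac{\sigma_n^2}{nb_n}\Cov\big(S_n(x,t),S_n(y,s)\big)=\frac{\kappa}{2\pi}\int_{|u|\leq\delta n}\frac{D_k(u/n)\overline{D_l(u/n)}}{n^2}\cdot\frac{P(u/n)^\tau}{b_n(1-P(u/n)^2)}\,du+o(1).
\]
By \eqref{eq:dom}, the integrand is bounded in modulus by the integrable function $C\min(1,u^{-2})(1+|u|^{-\beta})$. For fixed $u\neq0$, \eqref{eq:pitman} gives $b_n(1-P(u/n))\to c_\alpha|u|^\alpha$. Since $\tau/b_n\to|t-s|$, the right side converges to
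\[
\frac{\kappa}{4\pi c_\alpha}\int_\R\frac{(e^{ixu}-1)(e^{-iyu}-1)}{|u|^{2+\alpha}}\,e^{-c_\alpha|t-s||u|^\alpha}\,du .
\]
The imaginary part of the numerator is odd, and its real part is
\[
(1-\cos xu)+(1-\cos yu)-(1-\cos(x-y)u).
\]
So the limit is \eqref{eq:W} multiplied by $\kappa R(1,0)/(\pi c_\alpha)$, and this constant equals $\sigma_n^2/(nb_n)$.
\end{proof}

\section{Gaussianity via Martingales}\label{sec:clt}

The following proposition applies to arbitrary weights. To keep the paper self-contained, we include the standard characteristic function argument for martingales (see \cite{HH}).

\begin{proposition}\label{prop:clt}
Let $w_n:\Z^2\to\R$ be finitely supported. Suppose that
\[
\sum_t\max_x|w_n(x,t)|\to0\qquad\text{and}\qquad\Var Z(w_n)\to s^2<\infty .
\]
Then $Z(w_n)$ converges in distribution to $\mathcal N(0,s^2)$.
\end{proposition}

\begin{proof}
Since $w_n$ may be multiplied by any real constant, it is enough to prove $\E e^{iZ(w_n)}\to e^{-s^2/2}$. Let $h_n$ be the coefficients associated with $w_n$. By Lemma \ref{lem:ma}, $\|h_n\|_\infty\to0$ and $K:=\sup_n\|h_n\|_2^2<\infty$. Define
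\[
A_n:=\sum_u h_n(u)^2v(u)\in[0,K].
\]
Then $\E A_n=\kappa\|h_n\|_2^2=\Var Z(w_n)\to s^2$. Lemma \ref{lem:lln}, with $U=v$ and $a_n=h_n^2$, shows that $A_n\to s^2$ in $L^2$.

By \eqref{eq:xi} and Taylor's theorem, for real $a$ with $|a|\leq1$,
\[
\Big|\E\big[e^{ia\xi(u)+a^2v(u)/2}\bigm|\F_u\big]-1\Big|\leq C|a|^3 .
\]
Take $n$ large enough that $\|h_n\|_\infty\leq1$. Given points $u_1\prec\dots\prec u_N$, let $M_0:=1$ and
\[
M_k:=\prod_{j\leq k}\exp\Big(ih_n(u_j)\xi(u_j)+\tfrac12h_n(u_j)^2v(u_j)\Big).
\]
The variable $M_{k-1}$ is $\F_{u_k}$-measurable and has modulus at most $e^{K/2}$. Hence
\[
|\E M_k-\E M_{k-1}|\leq Ce^{K/2}|h_n(u_k)|^3 .
\]
Sum over $k$, and let the set $\{u_1,\dots,u_N\}$ increase to $\Z^2$. Bounded convergence gives
\[
\big|\E e^{iZ(w_n)+A_n/2}-1\big|\leq Ce^{K/2}K\|h_n\|_\infty\to0 .
\]
Since $A_n$ is bounded and converges to $s^2$ in $L^2$, we conclude that $e^{s^2/2}\,\E e^{iZ(w_n)}\to1$.
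\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix points $(x_j,t_j)\in\R^2$ and real numbers $\lambda_j$, for $1\leq j\leq k$. Then $\sum_j\lambda_jS_n(x_j,t_j)=Z(w_n)$, where $w_n$ is a sum of $k$ functions. The $j$-th of these is supported on one time slice and is bounded by $|\lambda_j|/\sigma_n$. Therefore
\[
\sum_t\max_x|w_n(x,t)|\leq\frac{1}{\sigma_n}\sum_j|\lambda_j|\to0 .
\]
By Lemma \ref{lem:cov}, $\Var Z(w_n)\to\Var\sum_j\lambda_jW_\alpha(x_j,t_j)$. Proposition \ref{prop:clt} and the Cram\'er--Wold device finish the proof.
\end{proof}

\begin{remark}
Lemmas \ref{lem:lln} and \ref{lem:ma} and Proposition \ref{prop:clt} use $\mu$ only through the condition $G<\infty$. They hold, with the same proofs, for every step law on $\Z^d$ that satisfies it.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} also holds for i.i.d.\ labels $B$ with $0<\Var B<\infty$, once $2p-1$ and $4p(1-p)$ are replaced by $\E B$ and $\Var B$; compare \cite[Remark 1.4]{D}. For bounded labels the proof is the same, with $v(z)=\sum_j\mu(j)X(x-j,t-1)^2-m(z)^2$. In general, truncate $B$ at level $K$. Since $\Cov(X(z),X(z'))=\Var(B)\,\P(z\sim z')$ for any label distribution, the discarded part of $S_n(x,t)$ has variance at most $C\Var(B1_{|B|>K})$, uniformly in $n$.
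\end{remark}

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:unif}

The moving average reduces higher moments to second moments, so tightness can be read off from \eqref{eq:spec}. This use of martingale inequalities is also standard for such fields; see \cite{BDW}.

\begin{lemma}\label{lem:inc}
Fix an integer $K\geq1$. For all $n$ and all points $z,z'$ of the grid $n^{-1}\Z\times b_n^{-1}\Z$ that lie in $[-K,K]\times\R$,
\[
\|S_n(z)-S_n(z')\|_{L^6}\leq C|z-z'|^{1/2}.
\]
\end{lemma}

\begin{proof}
Given $\F_u$, the variable $\xi(u)$ is centered and lies in an interval of length $2$. Hoeffding's lemma gives $\E[e^{a\xi(u)}\mid\F_u]\leq e^{a^2/2}$ for all real $a$. Apply this successively to finite partial sums of the series in Lemma \ref{lem:ma}, and then use Fatou's lemma. For every finitely supported $w$ and every real $\lambda$ we get
\[
\E e^{\lambda Z(w)}\leq e^{\lambda^2\|h\|_2^2/2}=e^{\lambda^2\Var Z(w)/(2\kappa)} .
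\]
Hence $\|Z(w)\|_{L^6}\leq C\|Z(w)\|_{L^2}$. It remains to bound the variances of increments in each coordinate direction.

Lemma \ref{lem:cov} at $x=y=1$ and $t=s=0$ gives $\Var S(k,0)\leq Ckb_k$ for all $k\geq1$. The sequence $b_k=1/\mu(\{j:|j|\geq k\})$ is nondecreasing and regularly varying. So $b_k\leq Cb_n$ for $k\leq2Kn$, and for these $k$
\[
\Var S(k,0)\leq C\sigma_n^2\,k/n .
\]

Next let $\tau\geq1$ and $0<|k|\leq Kn$. On $[-\delta,\delta]$ we have $0\leq P\leq1$, so $1-P^\tau\leq\tau(1-P^2)$ there. The remaining range again contributes $O(1)$ to \eqref{eq:spec}. Since $\int_{-\pi}^\pi|D_k|^2=2\pi|k|$,
\[
\Var\big(S(k,\tau)-S(k,0)\big)=\frac\kappa\pi\int_{-\pi}^{\pi}|D_k|^2\,\frac{1-P^\tau}{1-P^2}\,d\theta\leq2\kappa|k|\tau+C\leq C\sigma_n^2\,\tau/b_n .
\]
The lemma follows by stationarity and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
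Let $\tilde S_n$ be the bilinear interpolation of the values of $S_n$ on the grid. The bound in Lemma \ref{lem:inc} holds for $\tilde S_n$ at all $z,z'$ in a given compact set. Indeed, on a single grid edge it follows from linearity. A segment of a grid line splits into two partial edges and a segment between grid points. An increment along any other axis-parallel segment is a convex combination of two increments along grid lines. Finally, any two points are joined by two axis-parallel segments.

The Kolmogorov--Chentsov criterion \cite[Corollary 16.9]{K} states that continuous fields on $\R^2$ are tight for locally uniform convergence if they are tight at one point and satisfy $\E|\tilde S_n(z)-\tilde S_n(z')|^a\leq C|z-z'|^{2+b}$ on compact sets, for some $a,b>0$. Here $\tilde S_n(0,0)=0$, and the bound holds with $a=6$ and $b=1$. Moreover,
\begin{equation}\label{eq:round}
S_n(x,t)=\tilde S_n\big(\lfloor xn\rfloor/n,\ \lfloor tb_n\rfloor/b_n\big),
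\end{equation}
so $S_n(z)-\tilde S_n(z)\to0$ in $L^6$ for each $z$. By Theorem \ref{thm:main}, $\tilde S_n$ converges in law in $C(\R^2)$ to a continuous version of $W_\alpha$. Skorokhod's representation theorem gives a coupling in which this convergence is almost sure, and \eqref{eq:round} transfers it to $S_n$.
\end{proof}

\section{Applying the Scaling Limit to the Voter Equilibrium}\label{sec:voter}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
Start the voter model from independent opinions at time $-T$, and run it using the displacements $J$. Given $J$, the state at time $0$ assigns independent labels to the classes of sites having a common ancestor at time $-T$. On any finite set of sites, these classes agree with those of $\sim$ for all large $T$. Hence $X(\cdot,0)$ has law $\nu_p$, and we may take $\eta=X(\cdot,0)$.

For a Schwartz function $\phi$, summation by parts gives
\[
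\frac1{\sigma_n}\sum_j\phi(j/n)Y(j,0)=-\int_\R\phi'(x)S_n(x,0)\,dx .
\]
Cutting the sum that defines $S_n(x,0)$ into blocks of length at most $n$ and using Lemma \ref{lem:inc}, we get $\|S_n(x,0)\|_{L^2}\leq C(1+|x|)$, with $C$ independent of $x$. The same bound holds for $W_\alpha(x,0)$. So the integral over $|x|>K$ tends to $0$ in $L^2$ as $K\to\infty$, uniformly in $n$. The integral over $|x|\leq K$ converges by Theorem \ref{thm:uniform}.

The limit in law is therefore $-\int\phi'(x)W_\alpha(x,0)\,dx$. This is a centered Gaussian variable. Using $\int\phi'=0$ and integrating by parts in each variable, its variance is
\[
-\frac12\iint\phi'(x)\phi'(y)|x-y|^{1+\alpha}\,dx\,dy=\frac{\alpha(1+\alpha)}{2}\iint\phi(x)\phi(y)|x-y|^{\alpha-1}\,dx\,dy .
\]
Finally, random tempered distributions $F_n$ converge in law to $F$ as soon as $F_n(\phi)$ converges in law to $F(\phi)$ for every Schwartz function $\phi$ \cite[Corollary 2.4]{BDW2}.
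\end{proof}

\end{document}
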